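\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{\bf On a Ternary Additive Divisor Problem for $d_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the smoothed sum of $d_3(m)d_3(n)d(m-n)$, over $m$ and $n$ of size $X$, with the square root error term $O(X^{1+\epsilon})$. The formula involves the three powers $X^2$, $X^{3/2}$ and $X^{4/3}$. We compute the coefficient of $X^{4/3}\log X$ and show that it is not zero. The results are unconditional.
\end{abstract}

\section{Introduction}

The object of this paper is the ternary additive divisor sum
\begin{equation}\label{sum}
S(X)=\sum_{m,n\in{\bf Z}}d_3(|m|)\,d_3(|n|)\,d(|m-n|)\,W(m/X,n/X).
\end{equation}
Here $d$ and $d_3$ are the Dirichlet coefficients of $\zeta^2$ and $\zeta^3$. The weight $W(u,v)$ is a smooth function on ${\bf R}^2$ whose support is compact and does not meet the three lines $uv(u-v)=0$. Thus $S(X)$ is an average of the shifted convolutions of $d_3$ with itself, in which the shift is weighted by the divisor function. The sum has about $X^2$ terms, and the problem is to evaluate it up to the square root of this number.

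For sums of this kind the circle method predicts a main term which is $X^2$ times a polynomial in $\log X$. Asymptotic formulas for correlations of three or more factors $d$ are given in \cite{Br} and \cite{M}. Power savings, when at least two of the three factors are $d$, are obtained in \cite{Bl} and \cite{Be}. Unweighted averages of the shifted convolutions of $d_3$ are studied in \cite{B-B-M-Z}. We know of no published formula for \eqref{sum} with an error term below $X^{3/2}$. It turns out that square root accuracy can be reached, but not with the predicted main term alone. The following theorem is proved in section 7, where the last coefficient is also given explicitly.\\
{\bf Main Theorem:} {\sl There are polynomials $Q_1,Q_2,Q_3$, depending on $W$ and of degrees at most $5,4,1$, such that for every $\epsilon>0$ and $X\ge 1$
$$S(X)=X^2Q_1(\log X)+X^{3/2}Q_2(\log X)+X^{4/3}Q_3(\log X)+O(X^{1+\epsilon}).$$
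If $W\ge 0$ and $W\ne 0$, then the coefficient of $X^{4/3}\log X$ is a positive multiple of $\zeta(2/3)^9$. In particular it is negative.}

The paper is organized as follows. In section 2 we write sums like \eqref{sum} as sums over $x\in{\bf Q}$ of products of local functions. Poisson summation on the ideles turns such a sum into a sixth moment of Dirichlet $L$ functions. There are two operations which we can then apply. One is the functional equation of the $L$ functions. The other replaces a divisor of $m-n$ by the complementary divisor, and is the device used for the sixth moment in \cite{C-I-S}.

The local factors of \eqref{sum} are not preserved by the first operation. In section 3 we construct a corrected local function, and in section 4 we prove that it is preserved by both. The verification is an identity between sums of Schur polynomials, of the kind which appears in \cite{B-G}. In section 5 we deduce the meromorphic continuation of the corrected Dirichlet series. The plan of correcting the Euler factors, continuing in two variables and then removing the corrections comes from the work on the cubic moment of quadratic $L$ functions in \cite{D-G-H} and \cite{D-W}, where it leads to a term of order $X^{3/4}$. Removing the corrections usually costs a power of $X$. In section 6 we show, by means of the large sieve, that here it costs only $X^\epsilon$. Section 7 contains the proof of the main theorem.

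We close with a remark which is not used in the proofs. Deleting the branch node from the Dynkin diagram of $E_6$ leaves $A_1\times A_2\times A_2$, which matches the degrees $2,3,3$ in \eqref{sum}. The exponents in the theorem are $1+1/j$, where $j=1,2,3$ runs over the positive coefficients of this node in the roots. One may expect similar formulas attached to $E_7$ and $E_8$, with one factor $d_3$ replaced by $d_4$ or $d_5$. We do not prove these, and we do not compute the polynomial $Q_2$.

\section{A Global Sum}

We begin with the local functions. Fix a prime $p$ and two complex numbers $\gamma$ and $b$. Put
$$y=p^{-\gamma},\qquad t=y/p,\qquad A=p^{-1/2-b},\qquad D(Y)=(1-AY)(1-A/Y).$$
For $x\in{\bf Q}_p$ with $x\ne 0,1$, write $e={\rm ord}(x)$ and $r=\max(0,{\rm ord}(1-x))$. We say that a function $f$ is of {\sl type} $(\gamma,b)$ if
$$f(x)=\begin{cases}A^{|e|}\pi_\pm(|e|)&\text{if }\pm e>0,\\ f_*+\kappa(y+y^2+\dots+y^r)&\text{if }e=0,\end{cases}$$
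where $\pi_+$ and $\pi_-$ are polynomials of degree at most two, and $f_*$ and $\kappa=\kappa(f)$ are constants. We call $(\pi_+,\pi_-,f_*,\kappa)$ the {\sl data} of $f$.

Give ${\bf Z}_p^*$ measure one, and assume that $|A|<1$ and $|t|<1$. For $j\ge1$ the group $1+p^j{\bf Z}_p$ has measure $(1-1/p)^{-1}p^{-j}$. Hence the integral of $f$ against a character of ${\bf Q}_p^*$ of conductor $p^n$, with $n\ge 1$, equals $ct^n$, where
\begin{equation}\label{c}
\kappa=(1-1/p)(1-t)c.
\end{equation}
Its integral against the unramified unitary character which takes $p$ to $Y$ equals
\begin{equation}\label{P}
\sum_{e\in{\bf Z}}f_eY^e=\frac{P(Y)}{D(Y)^3},\qquad f_0=f_*+tc .
\end{equation}
Here $f_e=A^{|e|}\pi_\pm(|e|)$ for $e\ne 0$, and $P=\sum_{|l|\le 3}P_lY^l$ is a Laurent polynomial. We call $(P,c)$ the {\sl transform} of $f$. By partial fractions, every such pair is the transform of a unique function of type $(\gamma,b)$. Indeed, the $f_e$ are the Laurent coefficients of $P/D^3$ on $|Y|=1$, and then \eqref{c} and \eqref{P} give $\kappa$ and $f_*$. This recipe requires only $|A|<1$, and we shall use it for all values of $t$.

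At any place put $\langle x\rangle=|1-x|\,|x|^{-1/2}$, and define $Sf=\langle x\rangle^{-\gamma}f$. At the prime $p$ we have $\langle x\rangle^{-\gamma}=y^{|e|/2-r}$. It follows that $Sf$ is of type $(-\gamma,b+\gamma/2)$. It has the same $\pi_\pm$ and $f_*$ as $f$, and
\begin{equation}\label{switch}
\kappa(Sf)=(1-y)f_*+y\,\kappa(f).
\end{equation}
If $|y|<1$, then $f$ extends continuously to $x=1$, with value $\kappa(Sf)/(1-y)$.

We pass to the global situation. Let $f_p$ be of type $(\gamma,b)$ for every $p$, with transform $(P_p,c_p)$. Let $f_\infty$ be a function on ${\bf R}^*$, and write $f=\prod_vf_v$. By the product formula, applying $S$ at all places does not change $f(x)$ for rational $x\ne0,1$. For $\delta=0,1$ put
$$F_\delta(z)=\int\limits_{{\bf R}^*}f_\infty(x)\,{\rm sgn}(x)^\delta|x|^z\frac{dx}{|x|}.$$
Throughout, $\chi$ denotes a primitive Dirichlet character, possibly the trivial one, $q$ is its conductor, and $\chi(-1)=(-1)^\delta$. Define
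\begin{equation}\label{Phi}
\Phi(\chi,z)=\frac{F_\delta(z)}{q^{1+\gamma}}L(\tfrac12+b+z,\chi)^3L(\tfrac12+b-z,\bar\chi)^3\prod_{p\mid q}c_p\prod_{p\nmid q}P_p(\chi(p)p^{-z})
\end{equation}
and
$$M=\sum_\chi\frac1{2\pi i}\int\limits_{\re z=0}\Phi(\chi,z)\,dz .$$
{\bf Theorem 1:} {\sl Assume that $\re b>1/2$, that the data of $f_p$ are bounded independently of $p$, that $\sum_p|f_{p,*}-1|<\infty$, and that $f_\infty$ is bounded.\\
1) If $\re\gamma\ge 0$, then the sum of $f(x)$ over the rational numbers $x\ne 0,1$ converges absolutely.\\
2) Suppose that $\re\gamma>1$, that $f_\infty$ is continuous and integrable on ${\bf R}^*$, and that $F_0$ and $F_1$ are integrable on $\re z=0$. Then}
\begin{equation}\label{poisson}
\sum_{x\ne0,1}f(x)+f_\infty(1)\zeta(\gamma)\prod_p\kappa(Sf_p)=M .
\end{equation}
{\sl Proof:} Write $x=m/n$ in lowest terms. The primes which do not divide $mn(m-n)$ contribute a bounded factor to $f(x)$. A prime dividing $m-n$ contributes $O(1+r)$, and a prime dividing $mn$ contributes $O(e^2|A|^{|e|})$. Thus $f(x)\ll|mn|^{-1/2-\re b+\epsilon}$, which gives 1).

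If $\re\gamma>1$, then the supremum of $|f_p-1|$ on ${\bf Z}_p^*$ is summable over $p$. So is $|A|$. Hence $f$ is continuous and integrable on the ideles, and $\sum_{x\in{\bf Q}^*}f(xu)$ converges uniformly for $u\in{\bf R}_{>0}\times\prod_p{\bf Z}_p^*$. This sum is a continuous integrable function on the idele class group. By the local computations its Fourier transform is \eqref{Phi}. This is $O(q^{-1-\re\gamma+\epsilon}|F_\delta(z)|)$, and so it is integrable. Fourier inversion at $u=1$ gives \eqref{poisson}, where the second term on the left is $f(1)$. \hfill$\blacksquare$

\medskip
We shall continue $M$ across the line $\re b=1/2$. For the trivial character, $\Phi$ has poles of order at most three at $z=\pm(\frac12-b)$, and these cross the contour. Thus the continuation is $M+E$, where
\begin{equation}\label{E}
E=\Res_{z=1/2-b}\Phi(1,z)-\Res_{z=b-1/2}\Phi(1,z).
\end{equation}
Near $\re b=1/2$ one sees this by moving the contour to $\re z=1/4$. The only singularity which is created lies at $b=1/2$, where the two poles meet. It is a pole of order at most five.

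To control the sum over $\chi$ we use two known estimates, valid for $Q,T\ge1$. The first is the hybrid large sieve inequality of \cite{G},
\begin{equation}\label{ls}
\sum_{\chi:\,q\le Q}\ \int\limits_{-T}^T\Big|\sum_{n\le N}a_n\chi(n)n^{-i\tau}\Big|^2d\tau\ll(Q^2T+N)\sum_{n\le N}|a_n|^2 .
\end{equation}
The second is the eighth moment bound, see \cite{H}, which follows from \eqref{ls} and the approximate functional equation for $L^4$. Uniformly for $\alpha\ge1/2$ we have
\begin{equation}\label{eighth}
\sum_{\chi:\,q\le Q}\ \int\limits_{-T}^T|L(\alpha+i\tau,\chi)|^8d\tau\ll(QT)^{2+\epsilon},
\end{equation}
where a fixed neighborhood of the pole of $\zeta$ is omitted. By H\"older's inequality the same bound holds for the sixth power.

\section{A Construction of a Local Function}

In this section we fix $p$ and keep the above notations. We also put
$$a=p^{-1-2b},\quad a'=p^{-1-\gamma-2b},\quad k=p^{-1-\gamma-4b},\quad t'=p^{-1-\gamma-6b},\quad t''=p^{-1-2\gamma-6b},$$
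and we assume that these five numbers have absolute value less than one. Note that $a=A^2$ and $a'=ay$.

Let $\lambda$ and $\mu$ be polynomials of degree at most two. With $e^\pm=\max(0,\pm e)$, define
$$[\lambda,\mu](x)=\sum_{g\ge0}\lambda(g+e^+)\,\mu(g+e^-)\,A^{2g+|e|}\,(1+y+\dots+y^{g+r}).$$
If $x=m/n$ and $g=\min({\rm ord}\,m,{\rm ord}\,n)$, then $g+e^+$, $g+e^-$ and $g+r$ are the orders of $m$, $n$ and $m-n$. The function $[\lambda,\mu]$ is of type $(\gamma,b)$, and
\begin{equation}\label{kappa}
\kappa([\lambda,\mu])=\sum_{g\ge0}\lambda(g)\mu(g)a'^g .
\end{equation}
Denote $\lambda^{[n]}(U)=(1-U)^3\sum_{e\ge0}\lambda(n+e)U^e$. This is a polynomial in $U$ of degree at most two. Collecting the terms which contain $y^n$, we find that the polynomial \eqref{P} attached to $[\lambda,\mu]$ is
\begin{equation}\label{bracket}
P(Y)=\sum_{n\ge0}a'^n\lambda^{[n]}(AY)\,\mu^{[n]}(A/Y)+tcD(Y)^3 .
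\end{equation}
By \eqref{c}, \eqref{kappa} and \eqref{bracket}, the pair $(P,c)$ is holomorphic as long as $|a'|<1$ and $|t|<1$, with no condition on $A$.

Let $h(n)=(n+1)(n+2)/2$, so that $h(n)=d_3(p^n)$ and $h(-1)=0$. For $i,j\in\{0,1\}$ we define
$$u_{ij}=[h(\cdot-i),h(\cdot-j)].$$
The function $u_{00}$ is the local factor of the sum \eqref{sum}. Next let
$$h_j(n)=\tfrac12(n+1)(j+1)(n+j+2)=h(j)h(n)-h(j-1)h(n-1).$$
This is the dimension of the irreducible representation of $GL_3({\bf C})$ with highest weight $(n+j,j,0)$. The corrected local function is
\begin{equation}\label{f0}
f^\circ=\frac1{(1-t')(1-t'')}\sum_{j\ge0}k^j[h_j,h_j].
\end{equation}
Its first properties are given in\\
{\bf Lemma 2:} {\sl 1) The operator $S$ takes each of the functions $u_{ij}$ and $f^\circ$ with parameters $(\gamma,b)$ to the same function with parameters $(-\gamma,b+\gamma/2)$.\\
2) Suppose that $a,a',k,t',t''$ are at most $p^{-1-\theta}$ in absolute value, with $\theta>0$. Then the data of $f^\circ$ differ from $(h,h,1,1)$ by $O(p^{-1-\theta})$.\\
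3) If $1+4k+k^2\ne0$, then}
\begin{equation}\label{relation}
u_{00}=\frac{(1-t')(1-t'')(1-k)^5}{1+4k+k^2}f^\circ+\frac{3k(1+k)}{1+4k+k^2}(u_{10}+u_{01})-ku_{11}.
\end{equation}
{\sl Proof:} The change of parameters replaces $(y,A)$ by $(y^{-1},Ay^{1/2})$. This multiplies $A^{2g+|e|}(1+\dots+y^{g+r})$ by $y^{|e|/2-r}$, which is the effect of $S$. It fixes $k$ and interchanges $t'$ and $t''$. This proves 1). The data of $f^\circ$ are power series in $a,a',k,t',t''$ whose coefficients are of polynomial growth and do not depend on $p$. Their constant terms are $(h,h,1,1)$, and 2) follows. For 3), insert the second expression for $h_j$ into \eqref{f0} and use
$$\sum_{j\ge0}h(j)^2k^j=\frac{1+4k+k^2}{(1-k)^5},\qquad\sum_{j\ge0}h(j)h(j-1)k^j=\frac{3k(1+k)}{(1-k)^5}.$$
Solving for $u_{00}$ gives \eqref{relation}. \hfill$\blacksquare$

\section{The Unramified Computation}

Applying the functional equation to the six $L$ functions in \eqref{Phi} replaces $(\gamma,b)$ by $(\gamma+6b,-b)$, and leaves the pairs $(P_p,c_p)$ as they are. We now show that $f^\circ$ is compatible with this operation. Let $(P^\circ,c^\circ)$ denote its transform, which is defined at first for $\re\gamma>0$ and $\re b>0$.\\
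{\bf Proposition 3:} {\sl The pair $(P^\circ,c^\circ)$ extends holomorphically to the region $\re\gamma>0$, $\re(\gamma+6b)>0$, and it is invariant under $(\gamma,b)\mapsto(\gamma+6b,-b)$. If both real parts are at least $\theta>0$, then $c^\circ=O(1)$, and the coefficient of $Y^l$ in $P^\circ-1$ is $O(p^{-1-\theta-|l|(1/2+|\re b|)})$.}\\
{\sl Proof:} Put $\rho=p^{-1/2}$. Let $\xi=(\xi_1,\xi_2,\xi_3)$ and $\xi'=(\xi'_1,\xi'_2,\xi'_3)$ be variables. All the expressions below are polynomials in these variables, to be evaluated at $\xi_i=\xi_i'=p^{-b}$. Let $s_\nu$ denote the Schur polynomial and $\Delta$ the Vandermonde determinant.

In \eqref{f0} write $(1-t')^{-1}=\sum_lt'^l$, and apply \eqref{kappa} and \eqref{bracket}. To a triple $(n,j,l)$ we attach the partition $\nu=(n+j+l,j+l,l)$. Then
$$a'^nk^jt'^l=t^{\nu_1}p^{-2b|\nu|},\qquad p^{-b|\nu|}h_j(n+e)A^e=s_{\nu+(e,0,0)}(\xi)\rho^e .$$
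From \eqref{c} and \eqref{kappa} we get
\begin{equation}\label{csum}
(1-\rho^2)(1-t'')c^\circ=\sum_{N\ge0}t^N\sum_{\nu_1\le N}s_\nu(\xi)s_\nu(\xi').
\end{equation}

Next we compute $P^\circ$. Put $v_m(u)=(1-\rho Yu)u^m$. The bialternant formula for $s_\nu$ gives the two identities
\begin{align*}
\prod_i(1-\rho Y\xi_i)\sum_{e\ge0}s_{\nu+(e,0,0)}(\xi)(\rho Y)^e&=\det\big(\xi_i^{\nu_1+2},\,v_{\nu_2+1}(\xi_i),\,v_{\nu_3}(\xi_i)\big)/\Delta(\xi),\\
\prod_i(1-\rho Y\xi_i)\,s_\nu(\xi)&=\det\big(v_{\nu_1+2}(\xi_i),\,v_{\nu_2+1}(\xi_i),\,v_{\nu_3}(\xi_i)\big)/\Delta(\xi).
\end{align*}
The same identities hold with $(\xi',Y^{-1})$ in place of $(\xi,Y)$. Consider the coefficient of $t^N$ in $(1-\rho^2)(1-t'')P^\circ$. The sum over $n$ in \eqref{bracket} contributes the products of two determinants of the first kind with $\nu_1=N$, each multiplied by $1-\rho^2$. By \eqref{csum}, the term $tcD^3$ contributes the products of two determinants of the second kind with $\nu_1\le N-1$. Together these run over all choices of three of the functions $v_0,\dots,v_{N+1},u^{N+2}$. The Cauchy--Binet formula therefore gives
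\begin{equation}\label{Psum}
(1-\rho^2)(1-t'')P^\circ=\sum_{N\ge0}t^NJ_N(\xi,\xi'),\qquad J_N=\frac{\det\big(K_N(\xi_i,\xi'_j)\big)_{i,j}}{\Delta(\xi)\Delta(\xi')},
\end{equation}
where
\begin{align*}
K_N(u,u')&=(1-\rho Yu)(1-\rho u'/Y)\sum_{m=0}^{N+1}(uu')^m+(1-\rho^2)(uu')^{N+2}\\
&=\sum_{m=0}^{N+2}(uu')^m+\rho^2\sum_{m=1}^{N+1}(uu')^m-\rho(Yu+u'/Y)\sum_{m=0}^{N+1}(uu')^m .
\end{align*}
The inner sum in \eqref{csum} is given by the same determinant with $\rho=0$.

The last expression shows that $K_N(u,u')=(uu')^{N+2}K_N(1/u',1/u)$. Since $\Delta(1/\xi)=-\Delta(\xi)/(\xi_1\xi_2\xi_3)^2$, we deduce that
$$J_N(\xi,\xi')=\prod_i(\xi_i\xi_i')^N\,J_N(1/\xi',1/\xi).$$
At our point this reads $t^NJ_N(b)=t'^NJ_N(-b)$. The substitution $(\gamma,b)\mapsto(\gamma+6b,-b)$ interchanges $t$ and $t'$ and fixes $t''$. Hence every term of \eqref{csum} and of \eqref{Psum} is invariant.

We have $J_0=1-\rho^2$. If $\re b\ge0$, the description of $J_N$ as a sum over partitions shows that its coefficient of $Y^l$ is at most $|A|^{|l|}$ times a fixed polynomial in $N$. The inner sum in \eqref{csum} is also bounded by a polynomial in $N$. This gives the convergence and the estimates for $\re b\ge0$. The invariance of the terms gives them for $\re b\le0$. \hfill$\blacksquare$

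\section{A Continuation in Two Variables}

Let $V_s$ be a smooth function on ${\bf R}$, supported in a fixed compact set which does not contain $0$ or $1$. We assume that it is entire in $s$, and that each of its derivatives is $O((1+|s|)^{-j})$ in vertical strips, for all $j$. A function of $(s,w)$ is called {\sl moderate} on a region if, whenever the real parts stay in a compact subset of that region, it is $O((1+|w|)^K(1+|s|)^{-j})$ for some $K$ and all $j$.

We shall use three pairs of parameters,
$$(\gamma_1,b_1)=\Big(2w,\frac{s-w}2\Big),\qquad(\gamma_2,b_2)=\Big(3s-w,\frac{w-s}2\Big),\qquad(\gamma_3,b_3)=(w-3s,s).$$
They are related by $(\gamma_2,b_2)=(\gamma_1+6b_1,-b_1)$ and $(\gamma_3,b_3)=(-\gamma_2,b_2+\gamma_2/2)$. An index $1,2$ or $3$ on $y,t,A,D,\Phi,M$ or $E$ refers to the corresponding pair. The five numbers $a,a',k,t',t''$ are of the form $p^{-1-\beta}$, where $\beta$ takes the values
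\begin{equation}\label{five}
\begin{array}{llllll}
s-w,&s+w,&2s,&3s-w,&3s+w&\quad\text{for the first pair,}\\
2s,&w-s,&w+s,&w+3s,&2w&\quad\text{for the third pair.}
\end{array}
\end{equation}
For the second pair we get a permutation of the second row. Define the regions
\begin{align*}
\Omega_0&:\ |\re w|<\re s-1,&\Omega_1&:\ \tfrac12<\re w<3\re s-1,\\
\Omega_2&:\ \re w>\re s+1,\ \ \re s>\tfrac12,&\Omega_3&:\ \re w>3\re s+1,\ \ \re s>0,
\end{align*}
and let $\Omega$ be the region $\re w>\re s>0$. It contains $\Omega_2$ and $\Omega_3$.

By an {\sl admissible family} we mean a choice, for each prime $p$, of a linear combination of $f^\circ$ and the $u_{ij}$ with constant coefficients, which equals $f^\circ$ for almost all $p$. To such a family we attach three functions.

The function $f_p^{(1)}$ is the given combination with parameters $(\gamma_1,b_1)$, and $f^{(1)}_\infty=V_s\langle x\rangle^w$. Put
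$$Z(s,w)=\sum_{x\ne0,1}f^{(1)}(x).$$
By Lemma 2 and the product formula, each term is even in $w$. By Theorem 1 and \eqref{five}, the sum converges and is moderate on $\Omega_0$.

We define $f_p^{(2)}$ by linearity. For $u_{ij}$ it is the function of type $(\gamma_2,b_2)$ whose pair $(P,c)$ is that of $u_{ij}$ at $(\gamma_1,b_1)$. For $f^\circ$ it is $f^\circ$ with parameters $(\gamma_2,b_2)$. The data of $f^{(2)}_p$ are holomorphic on $\Omega$. By Proposition 3, on $\Omega_1\cap\Omega$ the function $f_p^{(2)}$ has the same pair $(P_p,c_p)$ as $f_p^{(1)}$. At the real place, write $\Gamma_{\bf R}(s)=\pi^{-s/2}\Gamma(s/2)$ and set
\begin{equation}\label{g}
F^{(2)}_\delta=g_\delta^3\,F_\delta^{(1)},\qquad g_\delta(z)=\frac{\Gamma_{\bf R}(\frac12+b_2+\delta+z)\,\Gamma_{\bf R}(\frac12+b_2+\delta-z)}{\Gamma_{\bf R}(\frac12-b_2+\delta+z)\,\Gamma_{\bf R}(\frac12-b_2+\delta-z)} .
\end{equation}
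For $\re b_2>-1/2$, let $f_\infty^{(2)}$ be the inverse Mellin transform of this pair along $\re z=0$. The root numbers of $\chi$ and $\bar\chi$ have product one. Hence the functional equation of $L(s,\chi)$ gives
\begin{equation}\label{fe}
\Phi_1(\chi,z)=\Phi_2(\chi,z).
\end{equation}

Finally, put $f_v^{(3)}=Sf_v^{(2)}=\langle x\rangle^{\gamma_3}f_v^{(2)}$ at all places.

We record some bounds at the real place. The function $F^{(1)}_\delta$ is entire and rapidly decreasing in vertical strips. The function $g_\delta$ is holomorphic for $|\re z|<\frac12+\re b_2$, and away from its poles it grows polynomially in $z$ and $b_2$. Therefore $f^{(2)}_\infty$ is smooth on ${\bf R}^*$, and its derivatives in $u=\log|x|$ are $O(e^{-(1/2+\re b_2-\epsilon)|u|})$. Now $\langle x\rangle$ equals $|2\sinh(u/2)|$ for $x>0$ and $2\cosh(u/2)$ for $x<0$. Thus $f_\infty^{(3)}$ has the same decay with $s$ in place of $b_2$. Its only singularity is at $x=1$, where it is $|u|^{\gamma_3}$ times a smooth function. We estimate trivially for $|u|\ll(1+|z|)^{-1}$ and integrate by parts elsewhere. For $\re w>3\re s>0$ this shows that $F^{(3)}_\delta$ is holomorphic in $|\re z|<\frac12+\re s$, and that
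\begin{equation}\label{decay}
F_\delta^{(3)}(z)\ll(1+|z|)^{-1-\re\gamma_3}.
\end{equation}
All the implied constants here are moderate.

We need two more terms. Let $\pi_{p,\pm}$ be the polynomials in the data of $f_p^{(2)}$, which are also those of $f_p^{(3)}$. On $\Omega$ define
\begin{align}
B&=f_\infty^{(2)}(1)\,\zeta(3s-w)\prod_p\kappa(f_p^{(3)}),\label{B}\\
B'&=\sum_\pm\pm\Res_{z=\pm(1/2+b_2)}F_0^{(2)}(z)\,\zeta(\tfrac12+b_2\mp z)^3\prod_p\pi_{p,\mp}^{[0]}(p^{-1/2-b_2\pm z}).\label{B'}
\end{align}
Since $h^{[0]}=1$, Lemma 2 and \eqref{five} show that these products converge, the second one for $z$ near the point in question. Hence $(3s-w-1)B$ and $B'$ are holomorphic and moderate on $\Omega$. Denote
$$H(s,w)=(2s-1)^5\big((s-1)^2-w^2\big)^5\big((3s-1)^2-w^2\big)Z(s,w).$$
{\bf Theorem 4:} {\sl For every admissible family, $H(s,w)$ extends holomorphically to $\re s>0$, $w\in{\bf C}$. We have
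\begin{align}
Z&=\sum_{x\ne0,1}f^{(2)}(x)+B+B'&&\text{on }\Omega_2,\label{Z2}\\
Z&=M_3+E_3+B+B'&&\text{on }\Omega_3\text{, when }\re s<1/2.\label{Z3}
\end{align}
The function $H(s,0)$ is moderate, and for every $\xi>3\re s+1$}
\begin{equation}\label{cauchy}
H(s,0)=\frac1{\pi i}\int\limits_{\re w=\xi}H(s,w)e^{w^2}\frac{dw}w .
\end{equation}
{\sl Proof:} On $\Omega_0\cap\Omega_1$, Theorem 1 gives $Z=M_1$, because $f_\infty^{(1)}(1)=0$. The region $\Omega_1$ is defined by $\re\gamma_1>1$ and $\re\gamma_2>1$. There, by Proposition 3, the product over the primes in \eqref{Phi} is $O(q^\epsilon)$. By \eqref{eighth} the sum over $\chi\ne1$ converges absolutely when $\re b_1\ge0$. When $\re b_1\le0$ it does so too, as we see by first applying the functional equation. By the discussion of \eqref{E}, it follows that $(s-w-1)^5Z$ is holomorphic and moderate on $\Omega_1$, and that $Z=M_1+E_1$ when $\re b_1<1/2$.

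Now take $(s,w)\in\Omega_1\cap\Omega_2$. By \eqref{fe} and Theorem 1 we have $M_1=M_2=\sum_{x\ne0,1}f^{(2)}(x)+B$. We claim that $E_1=B'$. Let $z$ be near $z_0=\frac12-b_1=\frac12+b_2$, and put $Y=p^{-z}$. Then
$$\Phi_2(1,z)=F_0^{(2)}(z)\,\zeta(z_0-z)^3\prod_p\frac{P_p(Y)}{(1-A_2Y)^3}.$$
By \eqref{P}, the factor at $p$ is congruent to $\pi_{p,-}^{[0]}(A_2/Y)$ modulo $(1-A_2/Y)^3$, and hence modulo $(z-z_0)^3$. The pole of $F_0^{(2)}$ at $z_0$ has order at most three, so this replacement does not change the residue. The point $-z_0$ is treated in the same way. This proves \eqref{Z2} on $\Omega_1\cap\Omega_2$.

The region $\Omega_2$ is defined by $\re b_2>1/2$ and $\re b_3>1/2$. We have $f^{(2)}(x)=f^{(3)}(x)$ for rational $x\ne 0,1$, and one of $\gamma_2,\gamma_3$ has nonnegative real part. By part 1) of Theorem 1, the sum in \eqref{Z2} converges on all of $\Omega_2$. Thus $(3s-w-1)Z$ is holomorphic and moderate there.

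On $\Omega_2\cap\Omega_3$ we apply Theorem 1 to $f^{(3)}$. Since $f^{(3)}_\infty(1)=0$, the sum in \eqref{Z2} equals $M_3$. By Proposition 3, \eqref{decay} and \eqref{eighth}, the part of $M_3$ with $\chi\ne1$ converges absolutely on $\Omega_3$. Using \eqref{E} once more, we find that $(2s-1)^5Z$ is holomorphic and moderate on $\Omega_3$, and we obtain \eqref{Z3}.

If $\re s>3/2$, the regions $\Omega_0,\Omega_1,\Omega_2$ cover the half plane $\re w\ge0$. For such $s$, the function $H(s,w)$ is therefore entire and even in $w$, and of polynomial growth in vertical strips. Cauchy's formula gives
$$H(s,w)=\frac1{2\pi i}\int\limits_{\re u=\xi}H(s,u)e^{u^2-w^2}\frac{2u\,du}{u^2-w^2},\qquad|\re w|<\xi .$$
By what we proved on $\Omega_3$, the right hand side is holomorphic for $0<\re s<(\xi-1)/3$. As $\xi$ is arbitrarily large, this gives the continuation. Setting $w=0$ and moving the contour inside $\Omega_3$, we get \eqref{cauchy}, which shows that $H(s,0)$ is moderate. \hfill$\blacksquare$

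\section{A Uniform Estimate}

The bounds in Theorem 4 depend on the family. To return to the sum \eqref{sum} we have to alter $f^\circ$ at every prime, and so we need bounds which are uniform. We start with the local estimates. Let $0<\epsilon<1/100$, and assume that
\begin{equation}\label{range}
\re s=\epsilon,\qquad \re w=\xi,\qquad 4\epsilon\le\xi\le1+4\epsilon .
\end{equation}
We write $U\preceq U'$ if $|U|\le Cp^{C\epsilon}U'$ for some absolute constant $C$.\\
{\bf Lemma 5:} {\sl Let $f_p^{(1)}=u_{ij}$, and assume \eqref{range}. Then the numbers $\kappa$ and $c$ attached to $f_p^{(3)}$, and the coefficients of its polynomials $\pi_\pm$, are $\preceq p^\xi$. The coefficients of its Laurent polynomial $P$ satisfy $P_0\preceq1$ and $P_l\preceq p^{\xi-|l|/2}$.}\\
{\sl Proof:} Up to factors $p^{O(\epsilon)}$ we have
$$|A_1|=p^{(\xi-1)/2},\quad|A_2|=p^{-(\xi+1)/2},\quad|A_3|=p^{-1/2},\quad|y_2|=p^\xi,\quad|t_2|=p^{\xi-1},\quad|t_3|=p^{-1-\xi}.$$
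Also $|A_2|\le p^{-1/2}$ and $|t_3|\le1/p$. For the first pair of parameters, both $|t|$ and $|a'|$ are at most $p^{-1-\xi}$.

Consider first the transform of $u_{ij}$. By \eqref{c} and \eqref{kappa} we have $c\ll1$. By \eqref{bracket}, its Laurent polynomial is $(A_1Y)^i(A_1/Y)^j$ plus a remainder, whose coefficient of $Y^l$ is $\preceq p^{-1-\xi}|A_1|^{|l|}$. The coefficient of $Y^n$ in $D_2^{-3}$ is $O((1+n^2)|A_2|^{|n|})$, and $A_2\preceq|A_1|\preceq1$. Hence the numbers $f_e$ attached to $f_p^{(2)}$ satisfy $f_0\preceq1$ and
$$f_e\preceq|A_1||A_2|^{|e|-1}+p^{-1-\xi}|A_1|^{|e|},\qquad1\le|e|\le3 .$$
Dividing by $|A_2|^{|e|}$, we get $\pi_\pm(e)\preceq p^\xi+p^{2\xi-1}\preceq p^\xi$ for $e=1,2,3$. This bounds the coefficients of $\pi_\pm$. By \eqref{c} and \eqref{P}, the numbers $f_*$ and $\kappa$ attached to $f_p^{(2)}$ are $\preceq1$.

Now pass to $f_p^{(3)}$. From \eqref{switch} and \eqref{c} we get $\kappa\preceq p^\xi$ and $c\preceq p^\xi$, and so $f_0=f_*+t_3c\preceq1$. Its Laurent polynomial is
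$$f_0D_3(Y)^3+\sum_\pm(1-A_3Y^{\mp1})^3\,A_3Y^{\pm1}\,\pi_\pm^{[1]}(A_3Y^{\pm1}).$$
The coefficient of $Y^l$ is $\preceq p^\xi|A_3|^{|l|}$, and the constant term is $\preceq1+p^\xi|A_3|^2\preceq1$. \hfill$\blacksquare$

\medskip
\noindent{\bf Proposition 6:} {\sl Let $0<\eta<1$ and $C>0$. Consider the admissible families whose component at each $p$ has the form
$$(1+\omega_p)f^\circ+\sum_{i,j}\omega_{p,ij}u_{ij},\qquad|\omega_p|,\ |\omega_{p,ij}|\le Cp^{-1-\eta}.$$
For $\eta\le\re s\le2$ and every $j$ we have $H(s,0)\ll(1+|s|)^{-j}$, where the constant depends only on $\eta,C,j$ and $V$.}\\
{\sl Proof:} Fix $\epsilon>0$ sufficiently small in terms of $\eta$. By Theorem 4 and the Phragm\'en--Lindel\"of principle, it is enough to prove the bound on the lines $\re s=2$ and $\re s=\epsilon$. On the first line, $f^\circ$ and the $u_{ij}$ are majorized by the value of $f^\circ$ at $(s,w)=(2,0)$. Since $\prod_p(1+5Cp^{-1-\eta})$ converges, the bound follows.

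Let $\re s=\epsilon$. We use \eqref{cauchy} with $\xi=1+4\epsilon$, and insert \eqref{Z3}. Below, all the implied constants are moderate and independent of the family. Their growth in $w$ is absorbed by $e^{w^2}$.

The terms $E_3$, $B$ and $B'$ are holomorphic in the strip \eqref{range}, and for them we move the contour to $\xi=4\epsilon$. We compute the residues in \eqref{E} and \eqref{B'} on circles of radius $\epsilon/2$. For $E_3$ this means that $|Y|^{\pm1}\le p^{1/2}$. By Lemma 2 and Proposition 3, the function $f^\circ$ contributes $1+O(p^{-1-\epsilon})$ to the factor at $p$ in each of the Euler products. By Lemma 5 each $u_{ij}$ contributes $\preceq1$, and this is multiplied by $\omega_{p,ij}$. Hence these products are uniformly bounded.

It remains to treat $M_3$. Let $(P_p,c_p)$ be the transform of $f_p^{(3)}$. Let $\beta_p^\pm$ be the contribution of $\sum\omega_{p,ij}u_{ij}$ to the coefficient of $Y^{\pm1}$ in $P_p$. It is holomorphic in $w$, and it is zero for almost all $p$. In the range \eqref{range}, Proposition 3 and Lemma 5 give $c_p\ll1$ and $\beta_p^\pm\ll p^{\xi-3/2-3\eta/4}$. For $|Y|=1$ they also give
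$$P_p(Y)=(1+\beta_p^+Y)(1+\beta_p^-/Y)+O(p^{-1-\epsilon}).$$
Extend $\beta^\pm$ multiplicatively to the squarefree integers, and by zero to the others. Multiplying out, we obtain
\begin{equation}\label{expand}
\prod_{p\nmid q}P_p(\chi(p)p^{-i\tau})=\sum_m\varrho(m)\sum_{(n_+,m)=1}\frac{\beta^+(n_+)\chi(n_+)}{n_+^{i\tau}}\sum_{(n_-,m)=1}\frac{\beta^-(n_-)\bar\chi(n_-)}{n_-^{-i\tau}} .
\end{equation}
Here $\varrho(m)$ depends on $\chi$ and $\tau$, is holomorphic in $w$, and is $O(m^{-1-\epsilon/2})$. The numbers $\beta^\pm(n)$ do not depend on $\chi$ or $\tau$, and are $O(n^{\xi-3/2-\eta/2})$.

Insert \eqref{expand} into $M_3$. Divide the ranges of $q$, $1+|\tau|$, $n_+$ and $n_-$ into dyadic intervals, starting at $Q,T,N_+$ and $N_-$. Put $R=QT$ and $N=N_+N_-$. Each piece is holomorphic in $w$ in the strip \eqref{range}. To estimate a piece, fix $m$ and take the complex conjugate of the sum over $n_-$. The product of the two inner sums in \eqref{expand} then has the same absolute value as a Dirichlet polynomial
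$$G(\chi,\tau)=\sum_{n\le4N}a_n\chi(n)n^{-i\tau},\qquad a_n\ll N^{\xi-3/2-\eta/3}.$$
Applying \eqref{ls} to $G^2$, we get
$$\Big(\sum_\chi\int|G(\chi,\tau)|^4d\tau\Big)^{1/4}\ll(R+N)^{1/2}N^{\xi-1-\eta/4}.$$
By \eqref{decay} we have $q^{-1-\gamma_3}F^{(3)}_\delta(i\tau)\ll R^{-1-\xi+3\epsilon}$, and also $\prod_{p\mid q}c_p\ll R^{\epsilon/4}$. We use H\"older's inequality with exponents $4/3$ and $4$. By \eqref{eighth}, the six $L$ functions contribute $O(R^{3/2+\epsilon/4})$. After summing over $m$, we find that the piece is
\begin{equation}\label{piece}
\ll R^{1/2-\xi+7\epsilon/2}\,(R+N)^{1/2}\,N^{\xi-1-\eta/4}.
\end{equation}

We now choose the contour separately for each piece. If $N\le R$ we keep $\xi=1+4\epsilon$. If $N>R$ we move the contour to $\xi=4\epsilon$. In both cases \eqref{piece} is $O(R^{-\epsilon/2}N^{4\epsilon-\eta/4})$. Since $\epsilon$ is small in terms of $\eta$, this is summable over the four dyadic parameters. \hfill$\blacksquare$

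\section{The Main Theorem}

We return to the sum $S(X)$ defined in \eqref{sum}. From now on we take
$$V_s(x)=|x|^{(1+s)/2}\int\limits_{{\bf R}^*}W(ux,u)|u|^{1+s}\frac{du}{|u|},$$
which satisfies the assumptions of section 5. Define
$$\psi(x)=\frac{\Gamma_{\bf R}(2/3)}{\Gamma_{\bf R}(1/3)}\,\frac{|x|^{1/3}}{|1-x|^{2/3}},\qquad I(W)=(V_{1/3}*\psi*\psi*\psi)(1),$$
where the convolution is on ${\bf R}^*$ with the measure $dx/|x|$. We can now give the precise form of our result.\\
{\bf Main Theorem:} {\sl There are polynomials $Q_1,Q_2,Q_3$, depending on $W$ and of degrees at most $5,4,1$, such that for every $\epsilon>0$ and $X\ge1$
$$S(X)=X^2Q_1(\log X)+X^{3/2}Q_2(\log X)+X^{4/3}Q_3(\log X)+O(X^{1+\epsilon}).$$
The coefficient of $X^{4/3}\log X$ is $\frac19\zeta(2/3)^9\,{\cal A}\,I(W)$, where ${\cal A}>0$ is the Euler product \eqref{euler} below. It is negative if $W\ge0$ and $W\ne0$.}\\
{\sl Proof:} For $\re s>1$ let ${\cal Z}(s)=\int_0^\infty S(X)X^{-2-s}dX$. Combining the terms $(m,n)$ and $(-m,-n)$, we get
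$${\cal Z}(s)=\sum_{n>0,\ m\ne0,n}\frac{d_3(|m|)d_3(n)d(|m-n|)}{|mn|^{(1+s)/2}}V_s(m/n)=\sum_{x\ne0,1}V_s(x)\prod_pu_{00}(x),$$
where $u_{00}$ has the parameters $(0,s/2)$. These are the values of $(\gamma_1,b_1)$ at $w=0$.

Let $Z_\ell$ and $H_\ell$ be attached to the admissible family which is $u_{00}$ for $p\le\ell$ and $f^\circ$ for $p>\ell$. For $\re s>1$ the terms of $Z_\ell(s,0)$ are majorized by using $f^\circ$ at the point $(\re s,0)$ for all $p$. Hence $Z_\ell(s,0)\to{\cal Z}(s)$ as $\ell\to\infty$, by dominated convergence.

Fix $0<\eta<1/3$. We claim that
\begin{equation}\label{uniform}
H_\ell(s,0)\ll(1+|s|)^{-j},\qquad\eta\le\re s\le2,
\end{equation}
for every $j$, uniformly in $\ell$. At $w=0$ we have $k=p^{-1-2s}$ and $t'=t''=p^{-1-3s}$. If $p\ge5$, then $|1+4k+k^2|\ge4/25$ in this strip. So \eqref{relation} expresses $u_{00}$ in the form required in Proposition 6, with coefficients which are holomorphic in $s$ and with an absolute constant $C$. For $p=2,3$ we take $\omega_p=-1$ and $\omega_{p,00}=1$, and enlarge $C$. The function $Z$ is linear in each local component. Thus $H_\ell(s,0)$ is a finite sum of products of these coefficients with functions $H(s,0)$ of admissible families, first for $\re s>1$ and then in the whole strip. Given $s_0$ in the strip, replace the coefficients by their values at $s_0$. We obtain an admissible family as in Proposition 6, whose function $H$ takes the value $H_\ell(s_0,0)$ at $(s_0,0)$. This proves \eqref{uniform}.

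By Vitali's theorem, $H_\ell(s,0)$ converges locally uniformly for $0<\re s<2$. Hence
$$(s-1)^{10}(2s-1)^5(3s-1)^2{\cal Z}(s)$$
is holomorphic for $\re s>0$ and satisfies the bound \eqref{uniform}. In the formula
$$S(X)=\frac1{2\pi i}\int\limits_{\re s=2}{\cal Z}(s)X^{1+s}ds$$
we move the contour to $\re s=\epsilon$, where we may assume that $\epsilon<1/3$. The residues at $s=1,\frac12,\frac13$ give the three terms, with $\deg Q_2\le4$ and $\deg Q_3\le1$. The remaining integral is $O(X^{1+\epsilon})$.

For the degree of $Q_1$ it is enough to check that $S(X)\ll X^2\log^5X$ for large $X$. The number $d(|m-n|)$ is at most twice the number of divisors $q\ll X^{1/2}$ of $m-n$. By Shiu's theorem \cite{S}, the sum of $d_3(|n|)$ over $0<|n|\ll X$ with $n\equiv m\pmod q$ is $O(d_3((m,q))q^{-1}X\log^2X)$. Summing over $m$ and $q$ we get
$$S(X)\ll X^2\log^4X\sum_{q\ll X^{1/2}}\frac1q\sum_{g\mid q}\frac{d_3(g)^2}g\ll X^2\log^5X .$$

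The coefficient of $X^{4/3}\log X$ is $\frac19\lim_{s\to1/3}(3s-1)^2{\cal Z}(s)$. We compute this limit in Lemma 7 below. If $W\ge0$ and $W\ne0$, then $I(W)>0$, because $\psi$ is positive. Since $\zeta(2/3)<0$, the last assertion follows. \hfill$\blacksquare$

\medskip
It remains to compute the limit. Restrict to the line $3s-w=1$, and let $\kappa_p(w)$ denote the number $\kappa(f_p^{(3)})$ for $f_p^{(1)}=u_{00}$. On this line $|A_2|=p^{-\re s}$, and the formulas which define $\kappa_p(w)$ show that it is holomorphic for $\re w>-1/4$.\\
{\bf Lemma 7:} {\sl The product
\begin{equation}\label{euler}
{\cal A}=\prod_p(1-p^{-1})(1-p^{-2/3})^9\kappa_p(0)
\end{equation}
converges absolutely and is positive. We have $\lim_{s\to1/3}(3s-1)^2{\cal Z}(s)=\zeta(2/3)^9{\cal A}\,I(W)$.}\\
{\sl Proof:} We first compute $\kappa(f_p^{(3)})$ for the function $f^\circ$. On our line, the second row of \eqref{five} gives $a'=p^{-2s}$, $k=p^{-4s}$ and $t'=p^{-6s}$. By \eqref{kappa}, \eqref{f0} and the Cauchy identity for Schur polynomials,
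$$\kappa(f_p^{(3)})=\frac1{1-p^{-1-2w}}\sum_\nu s_\nu(1,1,1)^2p^{-2s|\nu|}=\frac1{(1-p^{-1-2w})(1-p^{-2s})^9}.$$
For $\re w>2$ the line lies in $\Omega_2$, and the only term of \eqref{Z2} with a pole along it is $B$. Hence, by \eqref{B}, the restriction of $((3s-1)^2-w^2)Z_\ell(s,w)$ to the line equals
$$2w\,\zeta(1+2w)\,\zeta(2s)^9f_\infty^{(2)}(1)\prod_{p\le\ell}(1-p^{-1-2w})(1-p^{-2s})^9\kappa_p(w).$$
Both sides are meromorphic for $\re w>-1/4$. By Theorem 4 the left hand side is holomorphic, as a function of two variables, near $(s,w)=(1/3,0)$. Therefore
\begin{equation}\label{limit}
\lim_{s\to1/3}(3s-1)^2Z_\ell(s,0)=\zeta(2/3)^9f_\infty^{(2)}(1)\prod_{p\le\ell}(1-p^{-1})(1-p^{-2/3})^9\kappa_p(0).
\end{equation}

At this point $b_2=-1/6$. By Euler's beta integral, applied on the three intervals determined by $0$ and $1$, the Mellin transform of $\psi$ against ${\rm sgn}(x)^\delta|x|^z$ is
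$$\frac{\Gamma_{\bf R}(\frac13+\delta+z)\,\Gamma_{\bf R}(\frac13+\delta-z)}{\Gamma_{\bf R}(\frac23+\delta+z)\,\Gamma_{\bf R}(\frac23+\delta-z)} .$$
This is the function $g_\delta$ of \eqref{g}. Hence $f_\infty^{(2)}(1)=I(W)$.

Next we study $\kappa_p(0)$. Let $(P,c)$ be the transform of $u_{00}$ at $(\gamma_1,b_1)=(0,1/6)$, where $A_1=p^{-2/3}$, $a'=p^{-4/3}$ and $t_1=1/p$. Let $f_0$ be the mean value of $P/D_2^3$ on $|Y|=1$, where $A_2=p^{-1/3}$. Since $y_2=p^{-1}$ and $t_2=p^{-2}$, equations \eqref{c}, \eqref{P} and \eqref{switch} give
$$\kappa_p(0)=\Big(1-\frac1p\Big)\Big(f_0+\frac cp\Big(1-\frac1p-\frac1{p^2}\Big)\Big).$$
By \eqref{c} and \eqref{kappa} we have $c>0$. On $|Y|=1$, formula \eqref{bracket} reads
$$P(Y)=\sum_{n\ge0}p^{-4n/3}|h^{[n]}(A_1Y)|^2+\frac cp|1-A_1Y|^6,$$
which is positive. So is $D_2(Y)$. Hence $\kappa_p(0)>0$ for every $p$. The same formulas give $c=1+O(p^{-1})$ and $P(Y)=1+p^{-1}+O(p^{-4/3})$. The mean value of $D_2^{-3}$ is $1+9p^{-2/3}+O(p^{-4/3})$. Thus
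$$\kappa_p(0)=1+9p^{-2/3}+p^{-1}+O(p^{-4/3}).$$
It follows that the factors of \eqref{euler} are positive and equal to $1+O(p^{-4/3})$. This proves the first assertion. Since $H_\ell(s,0)$ converges at $s=1/3$, we may let $\ell\to\infty$ in \eqref{limit}, and this proves the second. \hfill$\blacksquare$

\end{document}
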